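# When must the uninformed player randomise? Values and saddle points of Dynkin games with an unknown drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Angelis, Ekström and Glover studied a zero-sum stopping game in which only one player knows the drift of a diffusion. The informed player randomises, and the uninformed player uses an ordinary stopping time. They obtained a value and a saddle point assuming a regular solution of a quasi-variational inequality. We prove that the value always exists. Under standard integrability and piecewise smoothness assumptions, we prove that a saddle point exists whenever the data satisfy an explicit, generic non-resonance condition. An example shows that this condition cannot be dropped: the uninformed player may be forced to randomise.

## 1. The game and the results

Let $\theta\in\{0,1\}$ equal $1$ with probability $\pi\in(0,1)$, and let
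$$dX_t=\mu_\theta(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x,$$
on an open interval $I$ with unattainable endpoints. Here $W$ is independent of $\theta$, and $\mu_0,\mu_1$ and $\sigma>0$ are locally Lipschitz. Let $0\le f\le g$ be continuous and let $r\ge0$. Player 1 chooses $\tau$ to maximise, and Player 2 chooses $\gamma$ to minimise, the expectation of
$$e^{-r\tau}f(X_\tau)1_{\{\tau<\gamma\}}+e^{-r\gamma}g(X_\gamma)1_{\{\gamma\le\tau\}}.$$
Player 2 observes $(X,\theta)$ and uses a randomised stopping time. Player 1 observes only $X$ and uses an ordinary (*pure*) stopping time. With $r=0$ and finite $\tau$, this is the game of [DEG].

### Previous results

The main theorem of [DEG, Theorem 5.1] is a verification theorem. It gives a value and a saddle point if a coupled quasi-variational inequality has a sufficiently smooth solution, an associated reflection problem is solvable, and transversality conditions hold. These hypotheses are checked for one linear example. In [DEG, §2] the authors state the expectation that Player 1 does not need to randomise.

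De Angelis, Merkulov and Palczewski [DMP] proved that a value and a saddle point exist when **both** players randomise and both payoff processes have integrable suprema. De Angelis, Palczewski and Smith [DPS] characterised these randomised saddle points by martingale conditions. De Angelis, Hobson and Palczewski [DHP] constructed equilibria with a pure uninformed player in a different model, with foresight, under structural assumptions on the payoffs. To my knowledge, no general existence theorem was known for the strategy classes of [DEG], either for the value or for a saddle point.

### New results

**Theorem A (value).** With no further assumptions, the game with pure, finite $\tau$ has a value, and Player 2 has an optimal strategy.

For saddle points we must allow $\tau=\infty$, as already for the perpetual American put. We assume:

**(T)** For each initial point and each value of $\theta$, the process $e^{-rt}f(X_t)$ has an integrable supremum and converges a.s. Its limit is the payoff if nobody stops.

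**(S)** $\mu_0,\mu_1,\sigma$ are $C^2$, and $f,g$ are piecewise $C^3$ with a locally finite set of break points. Every convex kink (upward jump of the derivative) of $g$ in $\{f<g\}$ is also a convex kink of $f$.

Put $\mathcal L_i=\frac12\sigma^2\partial_{xx}+\mu_i\partial_x-r$ and
$$b=\frac{\mu_1-\mu_0}{\sigma^2},\qquad h=-\tfrac12\big(\sigma^2b'+(\mu_0+\mu_1)b\big),$$
$$a_0=\mathcal L_0f+h^-(g-f),\qquad a_1=\mathcal L_1f+h^+(g-f).$$
Almost every point of $I$ is not a break point and is a point of differentiability of $a_0$ and $a_1$. Call such a point *resonant* if $\mathcal L_0f\cdot\mathcal L_1f=0$ there, or if for some $\varphi>0$
$$a_0+\varphi a_1=0\quad\text{and}\quad a_0'+\varphi(a_1'+ba_1)=0. \tag{1}$$

**(N)** Almost no point of $\{0<f<g,\ \max_i\mathcal L_ig>0\}$ is resonant.

**Theorem B (saddle point).** Under (T), (S) and (N), for every $x$ and $\pi$ there is a saddle point in which Player 1 uses a pure stopping time.

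**Corollary.**

1. Assume (S) and $\mu_0\ne\mu_1$ a.e. Then (N) holds for all but countably many $r$. In particular, if $f$ is bounded, Theorem B applies for all but countably many $r>0$.
2. Let $\mu_i(x)=m_ix$ with $m_0<m_1$, $\sigma(x)=sx$, and $g=f+\delta$, where $s,\delta>0$. Let $x_0>0$. Theorem B applies to the game put $f=(x_0-x)^+$ for every $r>0$, and to the game call $f=(x-x_0)^+$ for every $r>\max(0,m_1)$.

**Theorem C (counterexample).** Let $I=(0,1)$, $r=0$ and
$$\sigma=x(1-x),\quad \mu_0=-x(1-x)^2,\quad \mu_1=0,\quad f=\frac{x^2(3+13x-2x^2)}{1+x},\quad g=3x+4x^3 .$$
Then $0<f<g$, and (T) and (S) hold. If $\pi/(1-\pi)>x$, Player 1 has exactly one optimal randomised strategy: she stops at rate $4X_t^2(1+X_t)/(1+2X_t)$. Hence there is no saddle point with pure $\tau$.

Thus the expectation in [DEG] is always correct for the value, but can fail for optimal strategies. All hypotheses of Theorem B concern the data. It is an existence theorem, and we do not claim that the optimal $\tau$ is a hitting time. The linear example of [DEG] is covered by Theorem A but does not satisfy (T).

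**Sources of the methods.** The compactness and minimax framework follows [BC, TV, DMP]. Purification goes back to [DWW], and our extreme-point argument is modelled on [L]; see [BK] for derandomisation in optimal stopping. Lemma 5 is a quantitative form of martingale conditions like those in [DPS]. The Tanaka argument in Lemma 4 is familiar from [EKPPQ], and the use of level sets in Proposition 6 from [GH].

## 2. Preliminaries

Let $\mathbb P^i$ be the law of $X$ given $\theta=i$. We work on path space under $\mathbb P=\frac12(\mathbb P^0+\mathbb P^1)$, with the usual augmentation $(\mathcal F_t)$ of the filtration of $X$. Then $\mathcal F_0$ is trivial, all martingales are continuous, and the innovation process $\widehat W$ is a Brownian motion. Write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$ and
$$L^i_t=e^{-rt}\frac{d\mathbb P^i}{d\mathbb P}\Big|_{\mathcal F_t}\in(0,2],\qquad F^i=L^if(X),\qquad G^i=L^ig(X).$$
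Let $T_n$ be the minimum of $n$ and the exit time from the $n$th of a sequence of compact neighbourhoods of $x$ increasing to $I$.

We identify a randomised stopping time with its survival process. Let $\mathcal R$ be the set of adapted, right-continuous, nonincreasing, $[0,1]$-valued processes, with value $1$ at time $0-$. It is convex and weakly compact in $L^2(\mathbb P\otimes e^{-t}dt)$, and we use this topology. For a stopping time $\rho$, let $\mathcal R_\rho$ be the closed convex subset of processes equal to $1$ on $[0,\rho)$.

In the proofs Player 1 may use $R\in\mathcal R$, and Player 2 uses $Z=(Z^0,Z^1)\in\mathcal R^2$. Put $\xi=1-R$ and $\zeta^i=1-Z^i$. When (T) is not assumed, Player 1's time is required to be finite.

Let $J^i(R,Z^i)$ be the expected payoff given $\theta=i$. For $p\in[0,\infty)^2$ put $J_p=\sum_ip_iJ^i$ and $|p|=p_0+p_1$. The *guarantees* of $R$ and of $Z$ are
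$$w_i(R)=\inf_\gamma J^i(R,\gamma)\in[0,g(x)]\qquad\text{and}\qquad \sup_\tau J_p(\tau,Z).$$
Pure $\gamma$ and $\tau$ suffice here, because randomised times are mixtures of pure ones.

**Lemma 1.**

(a) The guarantees do not change if ties pay $f$ instead of $g$. In the supremum it suffices to use times $\tau$ bounded by some $T_n$.

(b) If ties pay $f$, then $J_p(R,\cdot)$ is lower semicontinuous. Each $w_i$ is upper semicontinuous on $\{R:R_{T_n}=0\}$, and on all of $\mathcal R$ under (T).

(c) If ties pay $f$ and $\mathcal R'$ is a convex set of strategies of Player 1, then
$$\min_Z\sup_{R\in\mathcal R'}J_p(R,Z)=\sup_{R\in\mathcal R'}p\cdot w(R).$$

Under (T), the independence of the tie rule, (b) and (c) also hold when both players are restricted to times $\ge\rho$ and payoffs are multiplied by the indicator of an event in $\mathcal F_\rho$.

*Proof.* (a) Delay $\gamma$ until $G^i$ has risen by $\varepsilon$, but by at most time $\varepsilon$. The new payoff, with ties paying $g$, is at most $\varepsilon$ plus the old payoff with ties paying $f$. Symmetrically, delay $\tau$ until some $F^i$ has fallen by $\varepsilon$, but by at most time $\varepsilon$. For the last claim, apply Fatou's lemma to $\tau\wedge T_n$.

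(b) For affine functionals, strong and weak semicontinuity agree. Strong convergence implies, along a subsequence, that the stopping distributions on $[0,\infty]$ converge weakly a.s. If ties pay $f$, the payoff is nonnegative and lower semicontinuous in $\gamma$, so Fatou's lemma gives the first claim.

If ties pay $g$, the payoff is upper semicontinuous in $\tau$. It is bounded when $\tau\le T_n$. Under (T), replacing $\gamma$ by $\infty$ on $\{\gamma<\infty,\ G^i_\gamma>k\}$ increases the expected payoff by at most $o(1)$ as $k\to\infty$. For such truncated times the payoff is dominated by $k+\sup F^i$. In both cases $w_i$ is therefore an infimum of upper semicontinuous functions.

(c) Let $0\le c<\min_Z\sup_RJ_p$. By compactness there are $R^1,\dots,R^m$ such that the functions $\phi_j=J_p(R^j,\cdot)$ satisfy $\max_j\phi_j>c$. Separate the convex set $\{y\in\mathbb R^m:y\ge\phi(Z)\text{ for some }Z\}$ from $(-\infty,c)^m$. This gives a probability vector $\lambda$ with $\lambda\cdot\phi\ge c$ wherever all $\phi_j$ are finite. The mixture of the $R^j$ with weights $(1-\varepsilon)\lambda_j+\varepsilon/m$ then guarantees $(1-\varepsilon)c$. The reverse inequality is trivial.

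The restricted versions have the same proofs. ∎

Until the end of Lemma 2, assume either (T) or $R_{T_n}=0$ for some $n$. Define
$$C^i_t=\int_{[0,t]}F^id\xi+G^i_tR_t,\qquad C^i_\infty=\int_{[0,\infty)}F^id\xi+F^i_\infty R_\infty,\qquad S^i_t=\operatorname*{ess\,inf}_{\gamma\ge t}\mathbb E_tC^i_\gamma .$$
The process $S^i=S^i(R)$ is also the lower Snell envelope of the class (D) process $C^i_t\wedge\mathbb E_tC^i_\infty$. It is thus the largest càdlàg class (D) submartingale below $C^i$ on $[0,\infty]$. It is concave in $R$, and $S^i_0=w_i(R)$. Write $K^i$ for its increasing Doob–Meyer part, and set
$$H^i=S^i-\int_{[0,\cdot]}F^id\xi\ \ge0,\qquad A^i=C^i-S^i=G^iR-H^i\ \ge0 .$$
Since martingales are continuous, $\Delta S^i\ge0$. Hence
$$A^i_{t-}\ge(G^i_t-F^i_t)\,\Delta\xi_t,\qquad t>0. \tag{2}$$

We will modify strategies multiplicatively. Suppose $R'=RN\in\mathcal R$, where $N$ is positive, bounded, adapted and of finite variation, with $N_0=1$. Put $\widetilde S^i=\int_{[0,\cdot]} F^id\xi'+NH^i$. Integration by parts gives
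$$d\widetilde S^i=N_-\,dS^i+(H^i-F^iR)\,dN,\qquad C^i(R')-\widetilde S^i=NA^i. \tag{3}$$
Since $S^i_t\le\mathbb E_tC^i_\infty$, the process $\widetilde S^i$ is of class (D) and $\limsup_{t\to\infty}\widetilde S^i_t\le C^i_\infty(R')$.

## 3. Splitting a strategy, and the proof of Theorem A

**Lemma 2.** Suppose that, with positive probability, $d\xi$ charges
$$\{t>0:\ R_t>0,\ A^0_{t-}>0,\ A^1_{t-}>0\}.$$
Then $R=\frac12(R^++R^-)$ for distinct $R^\pm\in\mathcal R$ such that, for $i=0,1$,
$$S^i(R^+)+S^i(R^-)=2S^i(R),\qquad w_i(R^\pm)=w_i(R).$$

*Proof.* By countability, there are rationals $0<\alpha<\alpha'$ and $\varepsilon>0$, and an integer $n$, with the following property. If
$$\beta=\inf\{t\ge\alpha:A^0_t\wedge A^1_t<\varepsilon\}\wedge(T_n\vee\alpha),$$
then $d\xi$ charges $(\alpha',\beta]\cap\{R>0\}$ with positive probability.

The variables $\Xi^i=\int_{(\alpha',\beta]}(H^i-F^iR)\,d\xi$ are bounded. Let $\Upsilon=\tanh(\widehat W_{\alpha'}-\widehat W_\alpha)$. Choose an $\mathcal F_\alpha$-measurable unit vector $(c_0,c_1,c_2)$ in the kernel of the $2\times3$ matrix $(\mathbb E_\alpha[\Xi^i\Upsilon^j])_{i,j}$, and put $\chi=c_0+c_1\Upsilon+c_2\Upsilon^2$. Then $|\chi|\le2$ and $\mathbb E_\alpha[\chi\Xi^i]=0$. Also $\chi\neq0$ a.s., since $\Upsilon$ is independent of $\mathcal F_\alpha$ and has no atoms.

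For $0<\delta\le1/4$ define
$$N^\pm_t=1\pm\delta\chi\int_{(\alpha',\beta\wedge t]}d\xi,\qquad R^\pm=RN^\pm,\qquad \Theta^i_t=\delta\chi\int_{(\alpha',\beta\wedge t]}(H^i-F^iR)\,d\xi .$$
We have $N^\pm\ge\frac12$ and $d\xi^\pm=(N^\pm_-\mp\delta\chi R1_{(\alpha',\beta]})\,d\xi\ge0$. So $R^\pm$ belong to $\mathcal R$, and they are distinct.

By (3), the processes
$$\widehat S^{i,\pm}_t=\widetilde S^{i,\pm}_t\pm\mathbb E_t[\Theta^i_\infty-\Theta^i_t]$$
are class (D) submartingales. The last term vanishes for $t\le\alpha$ and for $t\ge\beta$. On $[\alpha,\beta)$ it is bounded by a constant times $\delta$, while $N^\pm A^i\ge\varepsilon/2$ there. For small $\delta$ we therefore have $\widehat S^{i,\pm}\le C^i(R^\pm)$, and hence $\widehat S^{i,\pm}\le S^i(R^\pm)$.

But $\widehat S^{i,+}+\widehat S^{i,-}=2S^i(R)$. Concavity forces $\widehat S^{i,\pm}=S^i(R^\pm)$. Finally, $\widehat S^{i,\pm}_0=S^i_0$. ∎

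*Proof of Theorem A.* Let $p=(1-\pi,\pi)$ and $\mathcal R_b=\bigcup_n\{R:R_{T_n}=0\}$. By Lemma 1, the upper value is attained by Player 2 and equals $\sup_{\mathcal R_b}p\cdot w$. It remains to match, up to an arbitrarily small error, the guarantee of a given $R$ with $R_{T_n}=0$ by a pure time. Replacing $g$ by $g+\varepsilon$ changes all payoffs by at most $\varepsilon$, so we may assume $g>f$.

Delay the randomised time $\tau$ described by $R$ to $\big(\delta\lfloor\tau/\delta\rfloor+\delta\big)\wedge T_n$. Since $G^i\ge F^i$, the loss against any $\gamma$ is at most the modulus of continuity of $F^i$ on $[0,T_n]$ at scale $\delta$. This tends to zero in $L^1$. So we may assume that $d\xi$ is carried by the times $(k\delta)\wedge T_n$, $k\ge1$.

Consider all $R'$ whose stopping distribution is carried by these times and which satisfy $w_i(R')\ge w_i(R)$ for $i=0,1$. They form a nonempty compact convex set, which has an extreme point. By (2) and Lemma 2, this extreme point can only jump to $0$. It is therefore a pure stopping time. ∎

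## 4. The value function and the duality gap

In Sections 4–6 we assume (T) and (S). Let $B'=b$. The formulas of Girsanov and Itô give
$$\frac{L^1_t}{L^0_t}=\exp\Big(B(X_t)-B(x)+\int_0^th(X_s)\,ds\Big). \tag{4}$$
By Lemma 1 we may define
$$V(x,p)=\max_{R\in\mathcal R}p\cdot w(R)=\min_Z\sup_\tau J_p(\tau,Z),\qquad u(x,p)=V(x,p)-f(x)|p|\ge0 .$$
Both functions are convex and positively homogeneous in $p$. They are Lipschitz in $p$, locally uniformly in $x$. Put $\tilde u(x,k)=u\big(x,(k_0,k_1e^{B(x)})\big)$.

**Lemma 3.**

(a) $V$ is continuous.

(b) Let $q\ne0$ and let $z$ lie in a component of $\{f<g\}$ on which $f\not\equiv0$. If $f(z)=0$, or if $z$ is a convex kink of $f$, then $u(z,q)>0$.

(c) Away from break points, $\sqrt{\tilde u(\cdot,k)}$ is locally Lipschitz on $\{f<g\}$, uniformly for bounded $k$.

*Proof.* (a) Starting from $x'$, Player 1 can wait until $X$ hits $x$ and then use a strategy with guarantee $w$. Let $E$ be the event that $x$ is hit before time $\varepsilon$ and before $X$ leaves $(x-\varepsilon,x+\varepsilon)$. Against type $i$ she guarantees at least
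$$\mathbb P^i_{x'}(E)\,e^{-r\varepsilon}\min\Big(w_i,\inf_{|y-x|\le\varepsilon}g(y)\Big).$$
Since $w_i\le g(x)$, this gives $V(x',p)\ge V(x,p)-o(1)|p|$ as $|x-x'|\to0$, locally uniformly. Now exchange $x$ and $x'$.

(b) If $f(z)=0$, stopping on reaching a point of the component where $f>0$ guarantees a positive amount against both types.

At a convex kink, stop at the exit time $\nu$ from $(z-\delta,z+\delta)$. For small $\delta$ we have $\inf g\ge\sup f$ on this interval, so the payoff is at least $e^{-r\nu}f(X_\nu)$. By the Itô–Tanaka formula, its expectation under either drift is at least $f(z)+c\delta-O(\delta^2)$ with $c>0$.

(c) Work on a compact subinterval of $\{f<g\}$ without break points. Let $\mathfrak s$ be the scale function under $\mathbb P^0$. Put $x_\pm=\mathfrak s^{-1}(\mathfrak s(x)\pm\delta)$ and let $\nu$ be the exit time from $(x_-,x_+)$. Let $w^\pm$ be the guarantee of an optimal strategy at $\big(x_\pm,(k_0,k_1e^{B(x_\pm)})\big)$.

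Player 1 waits until $\nu$. She then stops with probability $M\delta^2$, and otherwise follows that optimal strategy. Her guarantee at time $\nu$ is
$$\widetilde w_i=(1-M\delta^2)w_i^\pm+M\delta^2f(x_\pm)\le g(x_\pm)-M\delta^2(g-f)(x_\pm).$$
Fix $M$ large. For small $\delta$, Dynkin's formula gives $\mathbb E^i_y[e^{-r\nu}\widetilde w_i]\le g(y)$ for all $y\in[x_-,x_+]$. Neither type gains by stopping before $\nu$, so her guarantee at time $0$ is at least $\mathbb E^i_x[e^{-r\nu}\widetilde w_i]$.

We have $\mathbb E^i_x[e^{-r\nu}f(X_\nu)]=f(x)+O(\delta^2)$. Also $\mathbb E^0_xe^{c\nu}=1+O(\delta^2)$ for each fixed $c$, so (4) gives
$$\mathbb E_x^i[e^{-r\nu};X_\nu=x_\pm]=e^{i(B(x_\pm)-B(x))}\big(\tfrac12+O(\delta^2)\big),\qquad i=0,1.$$
Consequently
$$\tilde u(x,k)\ge\tfrac12\tilde u(x_+,k)+\tfrac12\tilde u(x_-,k)-O(\delta^2)|k| .$$
Thus $v=\tilde u(\mathfrak s^{-1}(\cdot),k)$ is nonnegative, bounded and semiconcave, uniformly for bounded $k$. If $a$ is a supergradient at $y$, then $0\le v(y)+at+M't^2$ for $|t|\le t_0$, with $M',t_0$ locally uniform. Taking $|t|$ proportional to $\sqrt{v(y)}$ (or $t\to0$ if $v(y)=0$) gives $|a|\le M''\sqrt{v(y)}$. This proves (c). ∎

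We use the following form of Tanaka's formula [P, Ch. IV.7]. If $A\ge0$ is a semimartingale with locally summable jumps, then
$$\int_{(0,t]}1_{\{A_-=0\}}dA=\sum_{0<s\le t}1_{\{A_{s-}=0\}}A_s+\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t1_{\{A\le\varepsilon\}}\,d\langle A^c\rangle. \tag{5}$$
The left side is therefore increasing, and its continuous local martingale part vanishes.

**Lemma 4.** On $\{t>0:A^i_{t-}=0,\ f(X_t)<g(X_t)\}$, the measure $d\xi$ is absolutely continuous with respect to
$$1_{\{\mathcal L_ig(X_t)>0\}}\,dt+\sum_zd\ell^z_t .$$
Here $\ell^z$ is the local time of $X$, and $z$ ranges over the convex kinks of $g$.

*Proof.* The finite-variation part of $dA^i$ is
$$R_-L^i\Big(\mathcal L_ig(X)\,dt+\tfrac12\sum_z\big(g'(z+)-g'(z-)\big)d\ell^z\Big)-(G^i-F^i)\,d\xi-dK^i,$$
where the sum is over all break points. By (5), this measure is nonnegative on $\{A^i_-=0\}$. ∎

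Fix $p$ and a strategy $Z$ with finite guarantee. Define
$$Q^i=p_iL^iZ^i,\qquad D_t=\sum_ip_i\Big(\int_{[0,t]}G^id\zeta^i+F^i_tZ^i_t\Big).$$
The vector $Q$ is Player 1's unnormalised belief. The process $D$ has an integrable supremum. Let $Y$ be its Snell envelope, let $-K$ be the finite-variation part of $Y$, and put $U=Y-D\ge0$. On $\{R_t>0\}$ put $w^i_t=H^i_t/(R_tL^i_t)$. There, $A^i_t=0$ exactly when $w_t^i=g(X_t)$.

We need the standard conditioning property of optimal stopping. Fix $t$, and take versions of $R,Z$ adapted to the raw right-continuous filtration. For a.e. path up to time $t$, the envelopes $S^i_t$ and $Y_t$ are the values of the corresponding shifted stopping problems. One inequality holds because a shifted stopping time is a stopping time. For the other, truncate as in Lemma 1(b) and approximate from the right. This shows that the shifted values can be computed over one countable family of simple stopping times, each of which also defines a stopping time after $t$ in the original problem.

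In particular, $w_t=(w^0_t,w^1_t)$ is the guarantee, from $X_t$, of the shifted strategy $R_{t+\cdot}/R_t$. Likewise, $U_t+f(X_t)|Q_t|$ is the guarantee of the shifted $Z$ with weights $Q_t$. Hence
$$q\cdot w_t\le V(X_t,q)\ \text{ for all }q\ \text{ (if }R_t>0),\qquad U_t\ge u(X_t,Q_t). \tag{6}$$
By right-continuity and Lemma 3(a), these inequalities hold a.s. for all $t$ simultaneously. So the *gap*
$$\Gamma_t=R_t\big(U_t+f(X_t)|Q_t|-Q_t\cdot w_t\big)$$
is nonnegative. We set $\Gamma_t=0$ when $R_t=0$.

**Lemma 5.** Let $R,Z^0,Z^1\in\mathcal R_\rho$. For $t\ge\rho$, the process
$$\Gamma_t+\int_{[\rho,t]}\Big(U\,d\xi+\sum_ip_i\big(A^i+(G^i-F^i)\Delta\xi\big)d\zeta^i\Big)+\int_{(\rho,t]}\Big(R_-\,dK+\sum_ip_iZ^i_-\,dK^i\Big) \tag{7}$$
is a nonnegative local martingale starting from $Y_\rho-\sum_ip_iS^i_\rho$.

*Proof.* Put $\widehat Y=U+\sum_ip_iF^iZ^i$, so that $\Gamma=R\widehat Y-\sum_ip_iZ^iH^i$. Integration by parts gives
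$$d(R\widehat Y)=R_-dY-R_-\sum_ip_iG^id\zeta^i-\widehat Y\,d\xi,\qquad d(Z^iH^i)=Z^i_-dS^i-Z^i_-F^id\xi-H^id\zeta^i .$$
Now use $R_-G^i-H^i=A^i+G^i\Delta\xi$ and $\widehat Y-\sum_ip_iZ^i_-F^i=U-\sum_ip_iF^i\Delta\zeta^i$. The same algebra gives the value at $\rho$. ∎

If $R$ and $Z$ are both optimal and $\rho=0$, then (7) starts from $0$. All its terms are nonnegative, so they all vanish identically.

## 5. Randomising at a positive rate forces resonance

Let $\mathcal N$ be the set of points of $\{f<g\}$ at which resonance is defined and fails. A dot denotes the Lebesgue density of a finite-variation process.

**Proposition 6.** Let $R$ and $Z$ be optimal for $(x,p)$. Almost surely, $\dot\xi_t=0$ for a.e. $t$ such that $Q_t\ne0$ and $X_t\in\mathcal N$.

*Proof.* Since $\int U\,d\xi=0$, it suffices to show that
$$\mathcal E=\{t:U_t=0,\ R_t>0,\ Q_t\ne0,\ X_t\in\mathcal N\}$$
is a.s. Lebesgue-null. We discard null subsets of $\mathcal E$ without further mention. Functions of $x$ are evaluated at $X_t$.

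Put $\kappa^i=\dot\zeta^i/Z^i$ where $Q^i>0$, and $\kappa^i=0$ elsewhere. By (6) and Lemma 5, while $R>0$ we have $U=u(X,Q)$ and $dK=0$. Moreover, on $\mathcal E$,
$$\sum_iQ^i(w^i-f)=0,\qquad\qquad \kappa^i>0\ \Rightarrow\ w^i=g. \tag{8}$$

*Step 1: the drift of $U$ vanishes on $\mathcal E$.* By (4), while $R>0$ we have $\widetilde U:=U/L^0=\tilde u(X,k)$, where
$$k_t=\Big(p_0Z^0_t,\ p_1Z^1_t\,e^{-B(x)+\int_0^th(X_s)ds}\Big)$$
has finite variation. Consider a compact time interval on which $R>0$ and $X$ stays in $\{f<g\}$ away from break points. By Lemma 3(c), on this interval
$$|\widetilde U_t-\widetilde U_s|^2\le M\big(\widetilde U_s|X_t-X_s|^2+|X_t-X_s|^4+\|k_t-k_s\|^2\big),$$
with a finite path-dependent constant $M$. Sum over partitions. The quadratic variation of $k$ is purely discontinuous, so $d\langle\widetilde U^c\rangle\le M'\widetilde U\,dt$. It follows that $d\langle U^c\rangle\le M''U\,dt$ on the interval.

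The last term of (5) for $U$ therefore does not increase there. Hence the Lebesgue density of the finite-variation part of $U$ vanishes on $\mathcal E$. Computing it from $U=Y-D$ gives
$$\sum_iQ^i\big(\mathcal L_if+(g-f)\kappa^i\big)=0\quad\text{on }\mathcal E. \tag{9}$$

If only one $Q^i$ is positive, (8) gives $w^i=f<g$ and $\kappa^i=0$. Then (9) gives $\mathcal L_if=0$, which is excluded on $\mathcal N$. So both $Q^i$ are positive on $\mathcal E$.

While both are positive, put $\Phi=Q^1/Q^0$ and $y=\log\Phi-B(X)$. By (4), $y$ has locally finite variation, and
$$\dot y=h-\kappa^1+\kappa^0 .$$

*Step 2: $\dot y=0$ on $\mathcal E$.* We claim that, for each $z$, the process $y$ takes at most three values on $\mathcal E\cap\{X=z\}$.

If $w^0_t=w^1_t=f$, then $\kappa^0=\kappa^1=0$, and (9) gives $\Phi_t=-\mathcal L_0f(z)/\mathcal L_1f(z)$. Otherwise $w^1_t\ne f$ by (8), and (6) and (8) give
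$$u(z,(1,\varphi))\ge(\varphi-\Phi_t)(w^1_t-f(z))\quad\text{for all }\varphi>0 .$$
As $u(z,(1,\Phi_t))=0$, the point $\Phi_t$ is then an endpoint of the interval $\{\varphi:u(z,(1,\varphi))=0\}$. This proves the claim.

Let $\mathcal E'$ be the set of times in $\mathcal E$ at which $y$ has a nonzero derivative. Such a time is isolated in its level set of $y$. Hence $\mathcal E'\cap\{X=z\}$ is countable for every $z$. The measure $d\ell^z$ is atomless and carried by $\{X=z\}$, so the occupation formula gives
$$\operatorname{Leb}(\mathcal E')=\int_I\sigma^{-2}(z)\Big(\int_{\mathcal E'}d\ell^z_t\Big)dz=0 .$$

*Step 3: resonance.* On $\mathcal E$ we now have $\kappa^1-\kappa^0=h$. By (8) and $g>f$, we also have $\kappa^0\kappa^1=0$. Thus $\kappa^1=h^+$ and $\kappa^0=h^-$, and (9) becomes
$$a_0(X_t)+e^{y_t+B(X_t)}a_1(X_t)=0,\qquad t\in\mathcal E. \tag{10}$$
Suppose $\mathcal E$ has positive measure. Take a density point $t\in\mathcal E$ at which $y$ has derivative zero. By joint continuity of local time,
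$$\operatorname{Leb}\{s:|s-t|\le\varepsilon,\ |X_s-X_t|\le\varepsilon\}=o(\varepsilon).$$
So there are $s_n\to t$ in $\mathcal E$ with $|s_n-t|<|X_{s_n}-X_t|$. Subtract (10) at $t$ from (10) at $s_n$, divide by $X_{s_n}-X_t$, and let $n\to\infty$. This gives the second equation of (1) at $X_t$, with $\varphi=\Phi_t$. The first is (10). So $X_t$ is resonant, a contradiction. ∎

## 6. Proof of Theorem B

Fix $x$ and $p=(1-\pi,\pi)$. Player 2 has an optimal strategy, so it suffices to find a pure $R$ with $p\cdot w(R)=V(x,p)$. We will find one among the optimal strategies that begin to stop as late as possible.

Let $\vartheta=\inf\{t:f(X_t)=g(X_t)\}$. Replacing $R$ by $R1_{[0,\vartheta)}$ replaces $C^i_t$ by $C^i_{t\wedge\vartheta}$. This *truncation* does not lower $S^i$ on $[0,\vartheta]$.

If $f(x)=g(x)$, then $\tau=0$ is optimal. The same holds if $f$ vanishes on the component of $\{f<g\}$ containing $x$, because truncation then shows $V(x,p)=0$. We exclude these two cases. Let $\mathcal O$ be the set of optimal $R$ that vanish on $[\vartheta,\infty)$. It is nonempty, compact and convex.

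**Step 1: choice of the strategy.** Consider the stopping times $\rho$ with $\mathcal O\cap\mathcal R_\rho\ne\emptyset$. By compactness, this family is closed under increasing limits. It has an a.s. maximal element $\rho$: choose $\rho_{n+1}\ge\rho_n$ in the family minimising $\mathbb Ee^{-\rho_{n+1}}$ up to $1/n$, and pass to the limit. Note that $\rho\le\vartheta$.

By Lemma 1, the concave functional $\mathbb E[S^0_\rho+S^1_\rho]$ is upper semicontinuous on $\mathcal O\cap\mathcal R_\rho$. Let $R$ be an extreme point of its set of maximisers.

There is no decomposition $R=\frac12(R^++R^-)$ with distinct $R^\pm\in\mathcal R$ and $S^i(R^+)+S^i(R^-)=2S^i(R)$ for both $i$, since $R^\pm$ would also be maximisers. If $0<R_0<1$, then $R^\pm=(1\pm\delta)R$ would be such a decomposition. Hence $R_0\in\{0,1\}$. By Lemma 2 and (2), $R$ can only jump to $0$, and
$$\text{on }\{t>0:R_t>0\},\quad d\xi\text{ is carried by }\{A^0_-\wedge A^1_-=0\}. \tag{11}$$

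Let $\Omega_1=\{\rho<\infty,\ R_\rho=1\}$. If $\mathbb P(\Omega_1)=0$, then $R=1_{[0,\rho)}$ is pure and we are done. Suppose that $\mathbb P(\Omega_1)>0$. By maximality of $\rho$,
$$R_t<1\ \text{ for all }t>\rho,\quad\text{a.s. on }\Omega_1. \tag{12}$$
By (11), (12) and right-continuity, $\max_iw^i_\rho=g(X_\rho)>f(X_\rho)$ on $\Omega_1$.

**Step 2: $\min_iw^i_\rho\le f(X_\rho)$ on $\Omega_1$.** On the part of $\Omega_1$ where this fails, put
$$\beta=\inf\{t>\rho:\ R_t\le\tfrac12\ \text{ or }\ \min_i(H^i_t-F^i_tR_t)\le0\}>\rho .$$
There, let $N_t=1/R_t$ for $t<\beta$ and $N_t=1/R_{\beta-}$ for $t\ge\beta$. Elsewhere let $N=1$.

The process $N$ is continuous and nondecreasing, and $(H^i-F^iR)\,dN\ge0$. By (3), $w_i(RN)\ge w_i(R)$, so $RN\in\mathcal O$. But $RN=1$ before $\beta$. By maximality of $\rho$, this part of $\Omega_1$ is null.

The rest of the argument is symmetric in the two types. So we may assume that
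$$\Omega_2=\Omega_1\cap\{w^1_\rho=g(X_\rho),\ w^0_\rho\le f(X_\rho)\}$$
has positive probability. On $\Omega_2$ we have $A^0_\rho>0$. Put
$$\eta=\inf\{t>\rho:A^0_t\le A^0_\rho/2\}>\rho .$$
Since $A^0\le G^0R$, we have $R>0$ on $[\rho,\eta)$, and hence $\eta\le\vartheta$.

**Step 3: supporting beliefs.** We cannot apply Proposition 6 directly, because Player 2's optimal strategy may have stopped with certainty by time $\rho$. We construct other beliefs for which the continuation of $R$ is optimal.

For $R'\in\mathcal R_\rho$ put $s_i(R')=\mathbb E[1_{\Omega_2}S^i_\rho(R')]$. On $\Omega_2$ we have $S^1_\rho(R')\le G^1_\rho=S^1_\rho(R)$, so $s_1(R')\le s_1(R)$. Moreover,
$$s_1(R')=s_1(R)\quad\Longrightarrow\quad s_0(R')\le s_0(R). \tag{13}$$
To see this, suppose (13) fails. Use $R'$ on $\Omega_2\cap\{S^0_\rho(R')>S^0_\rho(R)\}$ and $R$ elsewhere, and truncate at $\vartheta$. Neither $S^0_\rho$ nor $S^1_\rho$ decreases, and nothing changes before $\rho$. So the new strategy lies in $\mathcal O\cap\mathcal R_\rho$. It has strictly larger $\mathbb E[S^0_\rho+S^1_\rho]$, contrary to the choice of $R$.

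It follows that
$$\varepsilon_n:=\max_{\mathcal R_\rho}(s_0+ns_1)-(s_0+ns_1)(R)\longrightarrow0 .$$
Indeed, $s_0$ is bounded, so maximisers $R^n$ satisfy $s_1(R^n)\to s_1(R)$. They also satisfy $0\le\varepsilon_n\le s_0(R^n)-s_0(R)$. Now apply upper semicontinuity and (13) to the cluster points of $(R^n)$.

Apply the restricted form of Lemma 1(c) with weights $(1,n)$ on the event $\Omega_2$. It gives strategies $Z^{(n)}\in\mathcal R_\rho^2$, which we take equal to $1$ off $\Omega_2$, such that
$$\mathbb E\big[1_{\Omega_2}(Y^{(n)}_\rho-S^0_\rho-nS^1_\rho)\big]=\varepsilon_n .$$
By the maximal inequality for nonnegative supermartingales, along a subsequence the process (7) for $(R,Z^{(n)})$ tends to $0$ uniformly in $t$, a.s. on $\Omega_2$. Passing to a further subsequence, we may assume that $\sum_n\int U^{(n)}d\xi<\infty$ there. Therefore, a.s. on $\Omega_2$ and for $d\xi$-a.e. $t\in(\rho,\eta)$,
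$$\Gamma^{(n)}_t\to0,\qquad U^{(n)}_t\to0,\qquad Z^{(n),0}_t\to1 .$$
The last limit holds because $A^0\ge A^0_\rho/2$ on $[\rho,\eta)$.

In particular, $|Q^{(n)}_t|$ is bounded away from zero for large $n$. Let $q$ be a cluster point of $Q^{(n)}_t/|Q_t^{(n)}|$. By (6) and homogeneity,
$$|q|=1,\qquad V(X_t,q)=f(X_t)=q\cdot w_t . \tag{14}$$

**Step 4: contradiction.** By (14) and Lemma 3(b), for $d\xi$-a.e. $t\in(\rho,\eta)$ the point $X_t$ is neither a zero nor a convex kink of $f$. By (S), it is not a convex kink of $g$.

By (11) and Lemma 4, $d\xi$ is therefore absolutely continuous on $(\rho,\eta)$. It is carried by times at which $X_t\in\{0<f<g,\ \max_i\mathcal L_ig>0\}$. The diffusion spends zero time in Lebesgue-null sets. So (N) and (12) show that, a.s. on $\Omega_2$, the set
$$\mathcal D=\{t\in(\rho,\eta):\ \dot\xi_t>0,\ X_t\in\mathcal N,\ \text{(14) holds for some }q\}$$
has positive Lebesgue measure.

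Now fix a deterministic $t$. Consider the $\mathcal F_t$-event on which $R_t>0$ and (14) holds for some $q$, and condition on the path up to $t$. The shifted strategy $R_{t+\cdot}/R_t$ has guarantee $w_t$, so it is optimal for $(X_t,q)$.

Take any optimal strategy of Player 2 for $(X_t,q)$. Its belief process is nonzero at time $0$, since otherwise its guarantee would be $g(X_t)>f(X_t)=V(X_t,q)$. By right-continuity, the belief stays nonzero for a positive time. Proposition 6 then shows that, a.s. on this event, there is $\varepsilon>0$ such that
$$\dot\xi_s=0\quad\text{for a.e. }s\in[t,t+\varepsilon]\text{ with }X_s\in\mathcal N .$$
This conclusion involves only $\xi$ and $X$. No measurable choice of $q$ or of Player 2's strategy is needed.

By Fubini's theorem, almost surely, a.e. $t\in\mathcal D$ has a right neighbourhood that meets $\mathcal D$ in a null set. This contradicts Lebesgue's density theorem. Hence $\mathbb P(\Omega_1)=0$, and $\rho$ is an optimal pure stopping time. ∎

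## 7. Proof of the Corollary

Equations (1) imply
$$\mathcal W:=a_0(a_1'+ba_1)-a_0'a_1=0 .$$

(1) Fix a point where resonance is defined, $f>0$ and $b\neq0$. There $\mathcal W$ is a quadratic polynomial in $r$ with leading coefficient $bf^2\neq0$. Each $\mathcal L_if$ vanishes for at most one $r$. So the point is resonant for at most four values of $r$. Fix a probability measure equivalent to Lebesgue measure on $I$. The masses of the resonant parts of $\{f>0\}$, summed over $r$, are then at most $4$. Only countably many can be positive.

(2) Conditions (T) and (S) are clear. Put $c=(m_1-m_0)/s^2>0$. Then $b=c/x$, and $h=c(s^2-m_0-m_1)/2$ is constant. On $\{f>0\}$,
$$\mathcal L_if=\pm\big((m_i-r)x+rx_0\big),$$
with the plus sign for the call. Each $\mathcal L_if$ has at most one zero. The $a_i$ are affine, and at least one of them equals the corresponding $\mathcal L_if$. If the other vanishes identically, the first equation of (1) holds for at most one $x$.

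Otherwise, resonance on a set of positive measure forces $\mathcal W\equiv0$. This means $a_0=\lambda x^ca_1$ for a constant $\lambda\ne0$. Then $a_0(0)=0$, which is possible only for the put with $h<0$. In that case $a_1(0)=-rx_0\neq0$, so $c=1$ and $m_1=r$. It follows that $s^2-r=h<0$, and $\mathcal L_ig\le s^2x-rx_0<0$ on $(0,x_0)$. The set in (N) is then empty. So (N) holds in every case. ∎

## 8. Proof of Theorem C

Here $b=1/x$ and $h=(1-x)^2$. Put $m=13x^3-6x^4$ and $\lambda=4x^2(1+x)/(1+2x)$. Direct computation gives
$$(1+x)f=m+xg,\qquad g-m=3x(1-x)^2(1+2x),$$
$$\mathcal L_1g=12x^3(1-x)^2=\lambda(g-f),\qquad \mathcal L_0m=-x\mathcal L_1g=\lambda(m-f), \tag{15}$$
$$\mathcal L_0(m+xg)=-hxg. \tag{16}$$
So $0<m<f<g$ on $(0,1)$, and the three functions agree at both endpoints. Under either drift, $X$ is a bounded supermartingale converging to $0$ or $1$. Thus (T) and (S) hold. Use the weights $p=(1,\varphi)$, where $\varphi=\pi/(1-\pi)>x$.

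Let $R^*_t=\exp(-\int_0^t\lambda(X_s)ds)$ and $\xi^*=1-R^*$. By (15),
$$R^*m(X)+\int f(X)\,d\xi^*\qquad\text{and}\qquad R^*g(X)+\int f(X)\,d\xi^*$$
are bounded martingales under $\mathbb P^0$ and $\mathbb P^1$ respectively. Since $m\le g$, and $m=f=g$ at $X_\infty$, optional sampling gives $w_0(R^*)\ge m(x)$ and $w_1(R^*)\ge g(x)$.

Let $Z^0=1$ and $Z^1_t=(x/\varphi)\exp(-\int_0^th(X_s)ds)$. By (4), $Q^1/Q^0=X$. By (16), for every bounded $\tau$,
$$J_p(\tau,Z)=(\varphi-x)g(x)+\mathbb E^0\Big[\int_0^\tau h(X_t)X_tg(X_t)\,dt+(1+X_\tau)f(X_\tau)\Big]=m(x)+\varphi g(x).$$
Hence $R^*$ and $Z$ are optimal.

Now let $R$ be any optimal strategy, and apply Lemma 5 to $(R,Z)$. All terms of (7) vanish, with three consequences:

- Since $\Delta\zeta^1_0>0$, we have $R_0=1$.
- Since $\zeta^1$ is strictly increasing and $A^1$ is right-continuous, $A^1\equiv0$.
- Since $Z^1>0$, we have $K^1\equiv0$.

Therefore $C^1=S^1$ is a continuous martingale. Its finite-variation part vanishes:
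$$(g-f)(X_t)\,d\xi_t=R_{t-}\,\mathcal L_1g(X_t)\,dt .$$
By (15), $R=R^*$, which is not pure. The pure component of a saddle point would guarantee the upper value $V(x,p)$, and so would be an optimal strategy. Hence no saddle point with pure $\tau$ exists. ∎

In this example, (16) says that $a_0+xa_1\equiv0$. Every point is therefore resonant, with $\varphi=x$ in (1).

## References

[BC] J. R. Baxter, R. V. Chacon, Compactness of stopping times, *Z. Wahrsch. Verw. Gebiete* 40 (1977).

[BK] D. Belomestny, V. Krätschmer, Optimal stopping under model uncertainty: randomized stopping times approach, *Ann. Appl. Probab.* 26 (2016); arXiv:1405.2240.

[DEG] T. De Angelis, E. Ekström, K. Glover, Dynkin games with incomplete and asymmetric information, *Math. Oper. Res.* 47 (2022); arXiv:1810.07674.

[DHP] T. De Angelis, D. Hobson, J. Palczewski, Perfect Bayesian equilibrium in a zero-sum stopping game with asymmetric foresight, arXiv:2611.37163 (2026).

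[DMP] T. De Angelis, N. Merkulov, J. Palczewski, On the value of non-Markovian Dynkin games with partial and asymmetric information, *Ann. Appl. Probab.* 32 (2022), 1774–1813.

[DPS] T. De Angelis, J. Palczewski, J. Smith, Martingale theory for Dynkin games with asymmetric information, arXiv:2510.15616 (2025).

[DWW] A. Dvoretzky, A. Wald, J. Wolfowitz, Elimination of randomization in certain statistical decision procedures and zero-sum two-person games, *Ann. Math. Statist.* 22 (1951).

[EKPPQ] N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng, M.-C. Quenez, Reflected solutions of backward SDE's, and related obstacle problems for PDE's, *Ann. Probab.* 25 (1997).

[GH] D. Geman, J. Horowitz, Occupation densities, *Ann. Probab.* 8 (1980).

[L] J. Lindenstrauss, A short proof of Liapounoff's convexity theorem, *J. Math. Mech.* 15 (1966).

[P] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.

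[TV] N. Touzi, N. Vieille, Continuous-time Dynkin games with mixed strategies, *SIAM J. Control Optim.* 41 (2002).
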